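\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Non-algebraic divides of algebraic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A divide is algebraic if it comes from a real morsification of a plane curve singularity. Fomin, Pylyavskyy, Shustin, and Thurston asked whether triangle moves preserve this property. We show that they do not, even for irreducible singularities, in every multiplicity at least four. We also characterize the divides of ordinary singularities with real branches, and show that recognizing algebraic divides is $\exists\mathbb{R}$--hard.
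\end{abstract}

\keywords{Divide, real morsification, triangle move, torus knot, pseudoline arrangement}

\maketitle

\section{Introduction}\label{sect;intro}

In \cite{ac75} and \cite{gz}, A'Campo and Gusein-Zade studied a plane curve singularity by deforming it to a real curve with as many real double points as possible. The picture of such a curve is a \emph{divide}, a generic system of immersed intervals and circles in a disk. A divide which arises in this way is called \emph{algebraic}. In \cite{ac99}, A'Campo attached a link to an arbitrary divide, in such a way that the divide of a singularity gives back the link of that singularity.

In \cite{gibishi}, Gibson and Ishikawa extended this construction to free divides. In \cite{ka}, Kawamura extended it to graph divides, and showed that their links lie strictly between free divide links and quasipositive links. These results compare classes of links. The corresponding question for the pictures themselves is which divides come from singularities, and in particular whether this can be read from the link.

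In \cite{fpst}, Fomin, Pylyavskyy, Shustin, and Thurston associated with each divide a quiver and a plabic graph, the latter being essentially a graph divide. A \emph{triangle move}, which pushes an arc of a divide across a double point, preserves the link, the mutation class of the quiver, and the move class of the plabic graph. They asked whether it also preserves algebraicity \cite[Section 14]{fpst}. Since then, Portilla Cuadrado \cite{po} has proved that every real singularity has a divide, and Casals \cite{ca} has recovered the monodromy module from the quiver class for malleable algebraic divides. To our knowledge the question on triangle moves has remained open. The difficulty is that a divide only has to appear in an analytic family, whose members have no bounded degree and may have clusters of double points on many different scales. For instance, a pseudoline arrangement which cannot be drawn with straight lines may still be algebraic (Example \ref{ex;ringel}).

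In this paper, we answer the question in the negative. After a review in Section \ref{sect;revi}, we show in Section \ref{sect;knot} that for every $n\geq 4$ and every large $M$, triangle moves turn a divide of $y^n=x^{nM+1}$ into a divide which comes from no singularity, although its knot is a torus knot. In Section \ref{sect;line} we determine which divides come from ordinary singularities with real branches. In this class, triangle moves preserve algebraicity if and only if there are at most seven branches. In Section \ref{sect;hard} we show that deciding whether a divide is algebraic is at least as hard as deciding whether a system of polynomial equations has a real solution.

Real curves which exist pseudoholomorphically but not algebraically are known in fixed degree; see Fiedler-Le Touz\'e and Orevkov \cite{fo}, and Orevkov \cite{or}, where the obstruction comes from Abel's theorem. Our obstruction in Section \ref{sect;knot} is the maximum principle, applied to a product of differences of sheets of the curve. The braid which violates it is found by the commutation argument used for Bieri--Neumann--Strebel invariants, as in the work of Koban, McCammond, and Meier \cite{kmm}. Sections \ref{sect;line} and \ref{sect;hard} build on the theory of pseudoline arrangements due to Ringel \cite{ri}, Goodman and Pollack \cite{gp}, Mn\"ev \cite{mn}, and Shor \cite{sh}.

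\section{Divides and real morsifications}\label{sect;revi}

In this section, we fix terminology and collect the known facts that we use.

A \emph{divide} is the image of a generic relative immersion of finitely many intervals and circles in a closed disk, considered up to diffeomorphism of the disk. The image of each interval or circle is a \emph{branch}. We write $L(P)$ for the link of a divide $P$ \cite{ac99}. Two divides are \emph{triangle equivalent} if they are related by a sequence of triangle moves. Triangle equivalent divides have isotopic links \cite{cp,fpst}.

Let $f(x,y)=0$ be a reduced real analytic curve germ at the origin of $\mathbb{C}^2$. Let $\delta$ be its delta invariant, and let $\iota$ be its number of pairs of non-real conjugate branches. A \emph{real morsification} is a real analytic family $f_t$ with $f_0=f$ such that, for small $t>0$, the curve $C_t=\{f_t=0\}$ has $\delta-\iota$ real nodes with real tangents and no other singular point in a Milnor ball. This agrees with the definition by critical points; see \cite[Lemma 2 and Remark 4]{ls} and \cite[Section 2]{po}. The real points of $C_t$ form a divide, with one interval for each real branch of the germ and one circle for each conjugate pair. A divide is \emph{algebraic} if it is obtained in this way from some germ.

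If all branches of the germ are real, then the link of this divide is the link of the germ, by the theorem of A'Campo \cite{ac99}. The link determines the Puiseux characteristics of the branches \cite{wall}.

Suppose that the germ has multiplicity $n$, Milnor number $\mu$, and $r$ branches, all real. We take real linear coordinates such that $\{x=0\}$ is not tangent to it. We choose $\rho>0$ small, and then $t>0$ small. The part of $C_t$ over $|x|\leq\rho$ is an $n$--sheeted branched covering of this disk, and it contains all nodes and all vertical tangents of $C_t$. By the formulas of Teissier and Milnor \cite{wall}, the intersection number of $C_t$ with $\{\partial f_t/\partial y=0\}$ is $\mu+n-1=2\delta+n-r$. The nodes account for $2\delta$. Hence, counting with multiplicity,
\begin{equation}\label{eq;crit}
\text{$x$ has exactly $n-r$ critical points on the normalization of $C_t$.}
\end{equation}

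\section{Divides of torus knots}\label{sect;knot}

In this section, we prove our main result.

\begin{theorem}\label{thm;knot}
Let $n\geq 4$. For every sufficiently large integer $M$, there is a divide with a single interval branch which is not algebraic, but is triangle equivalent to an algebraic divide of the singularity $y^n=x^{nM+1}$. In particular its knot is the torus knot $T(n,nM+1)$.
\end{theorem}

We describe the divide by a braid word. Let $\sigma_1,\dots,\sigma_{n-1}$ be the standard generators of the $n$--braid group, and let $\Delta$ be a fixed positive word for the half twist. The \emph{wiring diagram} of a positive word $w$ consists of $n$ strands running from left to right, with a double point between the positions $i$ and $i+1$ for each letter $\sigma_i$. Positions are counted from the bottom, and \emph{strand $j$} is the strand which starts at position $j$.

Suppose that $w$ represents $\Delta^M$ with $M\geq 1$. At the right end the strands appear in their original order or in the reverse order. We join strands $j$ and $j+1$ by a U-turn, at the left end if $n-j$ is odd and at the right end if $n-j$ is even. We extend the two remaining ends to the boundary of the disk. The result is a divide $P(w)$ with a single interval branch.

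\begin{lemma}\label{lem;model}
The divide $P(w)$ is triangle equivalent to an algebraic divide of $y^n=x^q$, where $q=nM+1$.
\end{lemma}

\begin{proof}
Let $T$ be the Chebyshev polynomial of degree $n$. Let $R$ be a real polynomial of degree $M$ with $M$ distinct roots in $(-1,1)$ and $R(-1)>0$. The curve
\[ x=T(s),\qquad y=sR(T(s)) \]
is immersed. Its only multiple points are $M$ ordinary $n$--fold points with real branches, one over each root of $R$. A polynomial in $s$ of degree less than $nM$ can take arbitrary values at their $nM$ preimages. Adding a small generic real polynomial of this kind to $y$, we obtain a curve $(T(s),Y(s))$ with $M\binom n2=(n-1)(q-1)/2$ real nodes. Its real part is $P(w_0)$ for some positive word $w_0$ representing $\Delta^M$.

The curves $(t^nT(s/t),\,t^qY(s/t))$ then form a real morsification of $y^n=x^q$, up to a scaling of the coordinates. Finally, $w$ is obtained from $w_0$ by braid relations through positive words, and each relation is an isotopy or a triangle move.
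\end{proof}

We give each double point of a wiring diagram a \emph{weight}. It is $+1$ if strand $2$ crosses strand $1$ or $3$, it is $-1$ if strand $4$ crosses strand $1$ or $3$, and it is $0$ otherwise. Consider a place in the diagram where the first four positions are occupied by the strands $1,2,4,3$ in this order. For a pure braid $g$ inserted at such a place, let $\chi(g)$ be the sum of the weights of its crossings, each multiplied by the sign of the crossing. This is a combination of linking numbers, so $\chi$ is a homomorphism, and $\chi(\Delta^2)=0$. For $k\geq1$ we put
\[ B_k=\sigma_3^{4k}\,\sigma_2^2\,\sigma_1^{4k}. \]
Along $B_k$ the running total of the weights falls by $4k$, stays constant while strands $2$ and $4$ cross twice, and then rises by $4k$. The next lemma says that $B_k$ can be undone without passing through such a valley again.

\begin{lemma}\label{lem;undo}
There is a finite set $\mathcal S$ of positive words for pure braids, independent of $k$ and each ending with $\Delta$, with the following property. For every $k$ there are $S_1,\dots,S_{5k+2}\in\mathcal S$ such that $B_kS_1\cdots S_{5k+2}$ represents a power of $\Delta^2$, and $|\chi(S_1\cdots S_i)|\leq 2$ for all $i$.
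\end{lemma}

\begin{proof}
We put $g=\sigma_1^{-1}\sigma_2^2\sigma_1=\sigma_2\sigma_1^2\sigma_2^{-1}$ and $z=\sigma_2\sigma_1^2\sigma_2$. Then $\sigma_2^2=g^{-1}z$, the element $z$ commutes with $\sigma_1$, and $\chi(g)=\chi(z)=-2$. We also put
\[ \alpha=\sigma_1^4,\qquad \beta=\sigma_3^{-4},\qquad
\gamma=\sigma_1^{-1}(\sigma_2\sigma_3)^{-3}\sigma_1,\qquad \eta=g^{-2}. \]
Here $\gamma$ is a negative full twist of the strands $1$, $4$, and $3$. The homomorphism $\chi$ takes the value $4$ on each of these four elements. Consecutive members of the list $\alpha,\beta,\gamma,\eta$ commute, because $\sigma_1$ commutes with $\sigma_3$, and $(\sigma_2\sigma_3)^3$ commutes with $\sigma_2$ and $\sigma_3$. Hence
\begin{align*}
B_k&=\beta^{-k}g^{-1}z\,\alpha^k
=(\beta^{-k}\eta^k)\,g^{-1}\,(\eta^{-k}\alpha^k)\,z\\
&=(\beta^{-1}\gamma)^k(\gamma^{-1}\eta)^k\,g^{-1}\,
(\eta^{-1}\gamma)^k(\gamma^{-1}\beta)^k(\beta^{-1}\alpha)^k\,z .
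\end{align*}
Inverting this expression, we write $B_k^{-1}$ as a product of $5k+2$ pure braids taken from a set of seven. On two of the factors $\chi$ equals $2$ and $-2$, and on all the others it vanishes. We multiply each of the seven braids by a large power of the central element $\Delta^2$, and represent it by a positive word ending with $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;knot}]
We fix three positive words, depending only on $n$.
\begin{itemize}
\item The word $u$ induces the transposition $(3\;4)$ and ends with $(\sigma_{n-1}\cdots\sigma_4)\sigma_1\sigma_2$. The bracket is empty if $n=4$.
\item The word $v$ represents $\Delta^2$ and begins with $\sigma_2\sigma_3\cdots\sigma_{n-1}$.
\item The word $u'$ ends with $\Delta$, and $uu'$ represents a power of $\Delta^2$.
\end{itemize}
For $e\geq0$ we put
\[ w=\Delta^{2n}\,u\,B_k\,v\,S_1\cdots S_{5k+2}\,u'\,\Delta^e\,\Delta^n. \]
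This word represents $\Delta^M$, and for fixed $k$ every sufficiently large $M$ occurs for some $e$. By Lemma \ref{lem;model}, it suffices to find $k$, depending only on $n$, such that $P(w)$ is not algebraic for any $e$.

We call $v$, the words $S_i$, the word $u'$, and the next $e$ copies of $\Delta$ the \emph{pieces} of $w$. Their lengths are at most a constant $\ell$ depending only on $n$. In each piece every two strands cross. By Lemma \ref{lem;undo}, the total weight of any initial sequence of pieces has absolute value at most $2+\ell$.

Suppose that $P(w)$ is the divide of a real morsification $C_t$. The germ has a single branch, which is real, and its knot is $T(n,q)$ with $q=nM+1$. Hence it has multiplicity $n$ and the single characteristic exponent $q/n$. We choose coordinates, $\rho$, and $t$ as in Section \ref{sect;revi}, and identify $P(w)$ with the real part of $C_t$. Let $I$ be the interval which parametrizes it.

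\medskip
\emph{Step 1. The function $x$ on the strands.}
By \eqref{eq;crit}, $x$ has at most $n-1$ critical points on $I$. Thus one of the first $2n$ copies of $\Delta$ in $w$ contains no critical point, and so does one of the last $n$ copies. We call the part of the diagram from the first of these two copies to the second, inclusive, the \emph{middle part}.

In either copy, the $n$ arcs are graphs over the $x$--axis and cross pairwise. No two of them can lie in one interval on which $x$ is monotone. It follows that all $n-1$ critical points are real and simple, and that they cut $I$ into $n$ intervals $I_1,\dots,I_n$. The strands occur along $I$ in the order of their numbers, so $I_j$ contains the arc of strand $j$ in both copies. Therefore $I_j$ contains the whole middle part of strand $j$.

Along $I$, both the direction of $x$ and the direction of the strands alternate. Replacing $x$ by $-x$ if necessary, we may assume that $x$ increases from left to right on the middle part of every strand. A point of $I_j$ which lies to the right of the middle part in $P(w)$ has larger abscissa than all points of the middle part of strand $j$. The corresponding statement holds on the left.

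Let $a$ and $b$ be the abscissae of the first and the last double point of $B_k$. The double points of $B_k$ have increasing abscissae. By the choice of the end of $u$ and the beginning of $v$, every double point before $B_k$ has abscissa less than $a$, and every double point after $B_k$ has abscissa greater than $b$. Moreover, every $I_j$ contains double points of both kinds, so $x(I_j)\supset[a,b]$.

\medskip
\emph{Step 2. The sheets over the upper half disk.}
Let $U=\{|x|<\rho,\ \operatorname{Im}x>0\}$. There is no node and no critical point over $U$. Hence $C_t$ consists there of $n$ disjoint graphs of holomorphic functions, which extend continuously to $\overline U$. Each $I_j$ lies on the boundary of one of these sheets, which we denote by $y_j$. Distinct intervals give distinct sheets, since they all lie over $[a,b]$.

All real points of $C_t$ come from $I$. A point of $I$ borders two sheets if it is critical, and one sheet otherwise. It follows that, for real $x$, the value $y_j(x)$ is real exactly when $x\in x(I_j)$. In particular $\operatorname{Im}y_j$ has constant sign on each side of $x(I_j)$.

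We claim that on each side these signs alternate with the parity of $j$. Suppose that strands $j$ and $j+1$ are joined at the right end of $P(w)$. Their last crossing cuts off a simple loop, which we orient from strand $j$ to strand $j+1$. In $P(w)$ all such loops at the right end have the same orientation, and all such $j$ have the same parity. In the curve $C_t$, the loop consists of an arc of $I_j$ and an arc of $I_{j+1}$, and its orientation determines which of the two is lower. Near their common end $(x_*,y_*)$ the two sheets are $y_*\pm\kappa\sqrt{x_*-x}+O(x_*-x)$ with $\kappa>0$. When we pass $x_*$ inside $U$, the lower arc acquires positive imaginary part and the upper arc negative imaginary part. This proves the claim on the right, and the left side is treated in the same way.

Now let $i$ be odd and $j$ even, and follow a continuous branch of $\arg(y_i-y_j)$ along the real axis from left to right, passing zeros inside $U$. On $x(I_i)\cap x(I_j)$ it is locally constant, except that it drops by $\pi$ at each crossing of $I_i$ and $I_j$. On either side of this interval, $y_i-y_j$ stays in one open half plane bounded by the real axis, by the claim. There the argument differs by less than $\pi$ from its value just inside the interval.

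\medskip
\emph{Step 3. A harmonic function.}
We put
\[ \Phi=\frac{(y_1-y_2)(y_3-y_2)}{(y_1-y_4)(y_3-y_4)}. \]
This function is holomorphic and nowhere zero on $U$. Let $x_0<x_1$ be the abscissae of the two double points given by the factor $\sigma_2^2$ of $B_k$. On a neighborhood of $[x_0,x_1]$ in the real axis, $\Phi$ is analytic, real, and nonzero. Since $y_2=y_4$ at $x_0$ and at $x_1$, we have
\begin{equation}\label{eq;one}
\Phi(x_0)=\Phi(x_1)=1 .
\end{equation}
We choose the branch of $\log\Phi$ which is real on $[x_0,x_1]$, and put
\[ h=-\frac1\pi\operatorname{Im}\log\Phi. \]
This is a bounded harmonic function on $U$, and it extends continuously to all but finitely many boundary points.

We show that its boundary values are nonnegative when $k$ is large. By Step 2, when $x$ increases past a double point of the middle part, $h$ jumps by the weight of that point. Any other double point contributes a jump of at most $1$ in absolute value. All remaining variation of $h$ to the right of $b$ changes its value by less than $4$, and the same is true to the left of $a$.

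From just before $a$ to just after $b$, the function $h$ falls in unit steps from $4k$ to $0$, and then rises in unit steps to $4k$. To the left of $a$, the only double points are those of $\Delta^{2n}u$, whose number depends only on $n$.

To the right of $b$ we use the pieces. A double point before a given piece has smaller abscissa than a double point after it, because the two are joined by a path going to the right along strands. Thus, if some double point of the $i$-th piece has abscissa less than $x$, then so have all double points of the first $i-2$ pieces. Hence the double points of the pieces which lie to the left of $x$ have total weight at least $-(2+\ell)-2\ell$. The final factor $\Delta^n$ contains only $n\binom n2$ further double points.

We conclude that $h\geq 4k-c$ on the diameter of $U$ outside $[a,b]$, where $c$ depends only on $n$.

For the germ itself, the difference of any two sheets is $\kappa'x^{q/n}(1+o(1))$ with $\kappa'\neq0$, since $n$ and $q$ are coprime. Thus, if $\rho$ and then $t$ are small enough, $\arg\Phi$ varies by less than $\pi$ on the semicircle of $U$. There we have $h\geq 4k-c-1$.

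\medskip
\emph{Step 4. The contradiction.}
We fix $k$ with $4k>c+1$. The boundary values of $h$ are nonnegative, and they are positive on the semicircle. By the maximum principle, $h>0$ on $U$. Since $h$ vanishes on a real neighborhood of $[x_0,x_1]$, the Hopf lemma gives $\partial h/\partial(\operatorname{Im}x)>0$ on $[x_0,x_1]$. By the Cauchy--Riemann equations,
\[ (\log\Phi)'=-\pi\,\frac{\partial h}{\partial(\operatorname{Im}x)}<0
\qquad\text{on }[x_0,x_1]. \]
This contradicts \eqref{eq;one}. Therefore $P(w)$ is not algebraic.
\end{proof}

Following a sequence of triangle moves from the algebraic divide to $P(w)$, we obtain the following.

\begin{corollary}\label{cor;one}
For each $n\geq4$, there is an algebraic divide of an irreducible singularity of multiplicity $n$ which becomes non-algebraic after one triangle move. Hence algebraicity of a divide is not determined by its link, by the move class of its plabic graph, or by the mutation class of its quiver. \qed
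\end{corollary}

\begin{remark}
We do not know whether Corollary \ref{cor;one} holds for $n=3$. Our examples have no bearing on the conjecture that every algebraic divide is malleable \cite[Conjecture 14.10]{fpst}, since each $P(w)$ is already scannable.
\end{remark}

\section{Divides of ordinary singularities}\label{sect;line}

In this section, we determine which divides come from ordinary singularities with real branches.

A \emph{line divide} is a divide consisting of $n\geq3$ embedded intervals, any two of which cross exactly once. We draw it as a wiring diagram, orient the branches from left to right, and number them $1,\dots,n$ from bottom to top at the right end. It is determined by the order in which each branch meets the others. Any two line divides with $n$ branches are triangle equivalent \cite{ri}. Since $n$ generic straight lines give a divide of the ordinary $n$--fold point, the link of each of them is the torus link $T(n,n)$.

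\begin{definition}
Let $P$ be a line divide, let $m_1<\dots<m_n$ be real numbers, and let $J$ be a set of branches. A \emph{weak model} of $J$ with slopes $m$ is a family of lines $y=m_ix+b_i$, $i\in J$, such that on each line the abscissae of the crossings with the other lines are weakly increasing in the order prescribed by $P$. It is \emph{trivial} if all the lines pass through one point. The divide $P$ is \emph{stretchable} if, for some slopes, the set of all branches has a weak model in which no three lines pass through one point.
\end{definition}

\begin{theorem}\label{thm;crit}
A line divide $P$ is algebraic if and only if there are slopes $m_1<\dots<m_n$ with which every set of at least three branches has a nontrivial weak model. In this case $P$ is a divide of the singularity $\prod_i(y-m_ix)=0$.
\end{theorem}

\begin{proof}
Suppose that $P$ is the divide of a real morsification $C_t$. The germ has $n$ branches, all real, and $\delta=\binom n2$. Hence its branches are smooth and pairwise transverse. We choose linear coordinates in which the oriented branches point to the right and have slopes $m_1<\dots<m_n$.

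By \eqref{eq;crit}, $C_t$ is a union of $n$ holomorphic graphs over $|x|\leq\rho$. As $t\to0$, these converge to the branches of the germ on the circle $|x|=\rho$, and therefore in the $C^1$ sense near $0$.

Let $J$ be a set of at least three branches, and let $Z_t$ be the set of their mutual double points. It shrinks to the origin and has diameter $d_t>0$. We translate a point of $Z_t$ to the origin and magnify by $1/d_t$. Along a sequence $t\to0$, the branches in $J$ converge in the $C^1$ sense to lines with slopes $m_i$, and their double points converge to the crossings of these lines. The limit is a weak model. It is nontrivial, because its set of crossings has diameter $1$.

Conversely, suppose that the slopes satisfy the condition. By induction on the size of a set $J$ of branches, we construct real polynomials $f_i(x,t)$, $i\in J$, with $f_i(x,0)=m_ix$, such that for small $t>0$ the crossings of their graphs near the origin occur strictly in the order prescribed by $P$. By the implicit function theorem, the abscissa of the crossing of two such graphs is an analytic function of $t$ which vanishes at $t=0$. If $J$ has at most two elements, we take $f_i=m_ix$.

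Otherwise we choose a nontrivial weak model $y=m_ix+b_i$ of $J$. For each point $p=(x_p,y_p)$ on at least three of its lines, let $J_p$ be the set of lines through $p$. This is a proper subset of $J$, so the induction hypothesis gives polynomials $g_{i,p}(x,\tau)$ for $i\in J_p$. We choose $K\geq1$ such that, for every $p$, the abscissae of any two crossings on one of the graphs of the $g_{i,p}$ differ by a function of order at most $K$ in $\tau$.

Distinct points $p$ on one line have distinct abscissae. By Hermite interpolation in $x$, there are real polynomials $F_i(x,\tau)$ with $F_i(x,0)=m_ix+b_i$ and
\[ F_i(x,\tau)\equiv y_p+g_{i,p}(x-x_p,\tau) \mod (x-x_p)^{K+1}
\qquad\text{whenever } i\in J_p. \]
Near $p$, the abscissae of the crossings of the graphs of the $F_i$ are those given by the $g_{i,p}$, translated by $x_p$, up to an error $O(\tau^{K+1})$. Thus for small $\tau>0$ they occur in the prescribed order. Crossings at distinct points of the weak model also keep their order.

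Let $d\geq1$ bound the degrees of the $F_i$ in $x$, and put
\[ f_i(x,t)=t\,F_i(x/t,\,t^d). \]
This is a polynomial with $f_i(x,0)=m_ix$. Its graph is a rescaled copy of the graph of $F_i(\,\cdot\,,t^d)$, which completes the induction.

When $J$ is the set of all branches, $\prod_i(y-f_i(x,t))$ is a real morsification of $\prod_i(y-m_ix)$ with divide $P$.
\end{proof}

\begin{example}\label{ex;ringel}
Every stretchable line divide is algebraic. More generally, take a non-concurrent arrangement of pairwise non-parallel lines with only double and triple points, and resolve each triple point in either of the two ways. The given lines form a nontrivial weak model of every set of at least three branches, except for the triples which meet at a point. Such a triple has a model of its own. Hence the resulting divide is algebraic. In particular this applies to the non-stretchable arrangement of nine pseudolines which Ringel \cite{ri} obtained from the Pappus configuration, drawn with a generic line at infinity.
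\end{example}

Nevertheless the Pappus configuration does give an obstruction when one of its nine lines is placed at infinity.

\begin{theorem}\label{thm;eight}
All line divides with $n$ branches are algebraic if and only if $n\leq7$.
\end{theorem}

\begin{proof}
A line divide with $n\leq7$ branches, together with the line at infinity, is an arrangement of at most eight pseudolines in the projective plane. It is stretchable by the theorem of Goodman and Pollack \cite{gp}, so it is algebraic.

For $n=8$ we start from the coordinate axes $X$ and $Y$ and the six lines
\[
\begin{array}{lll}
A_1: y=2-x, & A_2: y=6-2x, & A_3: y=3-3x,\\
A'_1: y=3-x, & A'_2: y=2-2x, & A'_3: y=6-3x.
\end{array}
\]
We read indices modulo $3$. There are six triple points: $A_i$ meets $A'_{i-1}$ on $X$, and meets $A'_{i+1}$ on $Y$. We resolve them so that, moving away from the origin, $X$ meets $A'_{i-1}$ before $A_i$, and $Y$ meets $A_i$ before $A'_{i+1}$. Far from the origin, we make the parallel lines $A_i$ and $A'_i$ cross once, choosing the end at which they cross so that $A_i$ becomes the steeper of the two at the boundary. This gives a line divide $P_8$.

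Consider a weak model of its eight branches, with any slopes. After an affine transformation, $X$ and $Y$ are the coordinate axes, and the other lines are
\[ A_i: y=p_i(a_i-x),\qquad A'_i: y=p'_i(a'_i-x). \]
The cyclic order of the ends gives $p_i>p'_i>0$. The orders along $X$ and $Y$ give
\[ 0\leq a'_{i-1}\leq a_i,\qquad p_ia_i\leq p'_{i+1}a'_{i+1}. \]
Hence $p_ia_i\leq p'_{i+1}a_{i+2}$. Applying this three times, we obtain
\[ p_1p_2p_3\,a_i\leq p'_1p'_2p'_3\,a_i. \]
Thus all $a_i$ and $a'_i$ vanish, and the model is trivial. By Theorem \ref{thm;crit}, $P_8$ is not algebraic. For $n>8$, the same theorem applies to any line divide obtained by adding branches to $P_8$.
\end{proof}

\section{Recognition of algebraic divides}\label{sect;hard}

In this section, we show that the algebraicity of a divide is hard to decide.

The class $\exists\mathbb{R}$ consists of the problems which reduce in polynomial time to the real solvability of systems of polynomial equations and inequalities with integer coefficients. It contains NP. By the results of Mn\"ev \cite{mn} and Shor \cite{sh}, deciding whether a line divide is stretchable is $\exists\mathbb{R}$--complete. We regard a divide as given by its planar map.

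\begin{theorem}\label{thm;hard}
Deciding whether a divide is algebraic is $\exists\mathbb{R}$--hard. For line divides the problem is $\exists\mathbb{R}$--complete.
\end{theorem}

Example \ref{ex;ringel} shows that algebraicity is weaker than stretchability. To prove the theorem we add branches which prevent a triangle from collapsing. Consider the five functions
\[ -9-3x,\qquad x-3,\qquad 0,\qquad 2-x,\qquad 8+4x. \]
On $[-1,1]$ they are in strictly increasing order. Their graphs have ten distinct crossings, all outside this interval.

Given a line divide $P$, we replace each branch by a \emph{cable} of five parallel strands. At the left and right ends of each cable we add the crossings which the five graphs have for $x<-1$ and for $x>1$, respectively. The result is a line divide $P^+$, which is computed from $P$ in polynomial time. We call the middle strand of a cable its \emph{core}. On each side of the core, one strand crosses the core at the left end and the other crosses it at the right end.

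\begin{lemma}\label{lem;cable}
The divide $P^+$ is algebraic if and only if $P$ is stretchable.
\end{lemma}

\begin{proof}
Suppose that $P$ is realized by lines $y=m_ix+b_i$. After rescaling, all their crossings lie over $(-1,1)$. Let $\lambda$ run through the five functions above. For small $\varepsilon>0$, the lines $y=m_ix+b_i+\varepsilon\lambda(x)$ realize $P^+$. Thus $P^+$ is stretchable, and hence algebraic.

Conversely, suppose that $P^+$ is algebraic. By Theorem \ref{thm;crit}, the set of all its branches has a nontrivial weak model. Suppose that three cores $L_i$, $L_j$, $L_k$ of this model pass through a point $p$.

Along $L_j$, between the crossings with $L_i$ and $L_k$, lie the crossings with the two strands on one side of $L_i$. These two strands therefore pass through $p$. Their slopes differ from that of $L_i$, so they cross $L_i$ at $p$. One of these two crossings belongs to the left end of the cable and the other to the right end. All crossings of $L_i$ with other cables lie between them. Hence every line outside the cable of $L_i$ passes through $p$.

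Exchanging $i$ and $j$, we see that every line outside the cable of $L_j$ passes through $p$ as well. Thus the model is trivial, which is a contradiction. Therefore no three cores are concurrent, and the cores show that $P$ is stretchable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;hard}]
Hardness follows from Lemma \ref{lem;cable}. It remains to show that the problem for line divides belongs to $\exists\mathbb{R}$.

The construction in the proof of Theorem \ref{thm;crit} does not use a weak model of every subset. It uses one for the set of all branches, and then, recursively, one for each set $J_p$. Two different sets $J_p$ of one model share at most one branch. Hence a given triple of branches is non-concurrent in at most one of the models used. Each model has a non-concurrent triple, so at most $\binom n3$ models occur.

The slopes, these subsets, and the intercepts of their models form a certificate of polynomial size. It can be checked with polynomially many arithmetic operations and comparisons of real numbers. By the characterization of $\exists\mathbb{R}$ through such certificates \cite{ehm}, the problem belongs to $\exists\mathbb{R}$.
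\end{proof}

\begin{remark}
Every divide $P^+$ has a torus link, and is triangle equivalent to a divide made of straight lines. Thus the problem remains hard when the topological type of the only possible singularity is known in advance. Unless $\mathrm{NP}=\exists\mathbb{R}$, there is no combinatorial characterization of algebraic divides which can be verified in polynomial time.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ac75} N. A'Campo, \emph{Le groupe de monodromie du d\'eploiement des singularit\'es isol\'ees de courbes planes I}, Math. Ann. 213 (1975) 1--32.

\bibitem{ac99} N. A'Campo, \emph{Real deformations and complex topology of plane curve singularities}, Ann. Fac. Sci. Toulouse Math. 8 (1999) 5--23.

\bibitem{ca} R. Casals, \emph{Monodromy of plane curve singularities and quiver mutation}, arXiv:2608.12484.

\bibitem{cp} O. Couture, B. Perron, \emph{Representative braids for links associated to plane immersed curves}, J. Knot Theory Ramifications 9 (2000) 1--30.

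\bibitem{ehm} J. Erickson, I. van der Hoog, T. Miltzow, \emph{Smoothing the gap between NP and $\exists\mathbb{R}$}, Proc. 61st IEEE Symposium on Foundations of Computer Science (2020) 1022--1033.

\bibitem{fo} S. Fiedler-Le Touz\'e, S. Orevkov, \emph{A flexible affine $M$-sextic which is algebraically unrealizable}, J. Algebraic Geom. 11 (2002) 293--310.

\bibitem{fpst} S. Fomin, P. Pylyavskyy, E. Shustin, D. Thurston, \emph{Morsifications and mutations}, J. London Math. Soc. 105 (2022) 2478--2554.

\bibitem{gibishi} W. Gibson, M. Ishikawa, \emph{Links and Gordian numbers associated with generic immersions of intervals}, Topology Appl. 123 (2002) 609--636.

\bibitem{gp} J. E. Goodman, R. Pollack, \emph{Proof of Gr\"unbaum's conjecture on the stretchability of certain arrangements of pseudolines}, J. Combin. Theory Ser. A 29 (1980) 385--390.

\bibitem{gz} S. M. Gusein-Zade, \emph{Dynkin diagrams for singularities of functions of two variables}, Funct. Anal. Appl. 8 (1974) 295--300.

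\bibitem{ka} T. Kawamura, \emph{Links associated with generic immersions of graphs}, Algebr. Geom. Topol. 4 (2004) 571--594.

\bibitem{kmm} N. Koban, J. McCammond, J. Meier, \emph{The BNS-invariant for the pure braid groups}, Groups Geom. Dyn. 9 (2015) 665--682.

\bibitem{ls} P. Leviant, E. Shustin, \emph{Morsifications of real plane curve singularities}, J. Singul. 18 (2018) 307--328.

\bibitem{mn} N. E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer (1988) 527--543.

\bibitem{or} S. Orevkov, \emph{Algebraically unrealizable complex orientations of real plane pseudoholomorphic curves}, Geom. Funct. Anal. 31 (2021) 930--947.

\bibitem{po} P. Portilla Cuadrado, \emph{Real morsifications via the trace map}, arXiv:2608.07212.

\bibitem{ri} G. Ringel, \emph{Teilungen der Ebene durch Geraden oder topologische Geraden}, Math. Z. 64 (1956) 79--102.

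\bibitem{sh} P. Shor, \emph{Stretchability of pseudolines is NP-hard}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 4, Amer. Math. Soc. (1991) 531--554.

\bibitem{wall} C. T. C. Wall, \emph{Singular points of plane curves}, London Math. Soc. Student Texts 63, Cambridge University Press (2004).

\end{thebibliography}

\end{document}
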